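\documentclass[reqno,12pt,a4paper]{amsproc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\bur}{bur}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Sep}{Sep}
\newcommand{\sphere}{\mathbb C_\infty}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\fc}{\mathfrak c}

\newtheorem{ut}{Theorem}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{up}[ut]{Proposition}
\newtheorem{ucl}[ut]{Claim}
\newtheorem*{utmA}{Theorem A}
\newtheorem*{utmB}{Corollary B}
\newtheorem*{utmC}{Corollary C}
\theoremstyle{definition}
\newtheorem{ue}{Example}

\title{Punctiform buried sets of Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A point in the Julia set of a rational function is buried if it lies on the boundary of no Fatou component. It has been asked whether the set of buried points must be zero-dimensional when it contains no non-degenerate continuum. For plane continua in general the answer is no, even for locally connected ones. We prove that the answer is yes for every rational function whose Fatou components have locally connected boundaries, and in particular for every locally connected Julia set. Nothing is assumed about the critical orbits. For these functions, a non-empty buried set either contains a non-degenerate continuum or is homeomorphic to the irrationals.
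\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a rational function of degree at least two on the sphere $\sphere$, with Julia set $J$. A point of $J$ is \textbf{buried} if it belongs to the boundary of no Fatou component. The set of such points is written $\bur(J)$.

The familiar buried sets are of two kinds. For Sierpi\'nski carpets and Cantor sets of circles they contain many arcs, while for the generalized Sierpi\'nski gaskets of \cite{dev} they are zero-dimensional. Whether anything can happen in between is the problem that motivates \cite{five} (see also \cite{cr,fee}): if $\bur(J)$ is punctiform, must it be zero-dimensional?

Earlier work approached the problem through plane topology. Curry, Mayer and Tymchatyn \cite{fee} showed that the buried set of a regular plane continuum is at most zero-dimensional. They also found a locally connected continuum whose buried set is punctiform but not totally disconnected. Van Mill and Tuncali \cite{w4} found a continuum whose buried set is totally disconnected and one-dimensional. Lipham, van Mill, Tuncali, Tymchatyn and Valkenburg \cite{five} made that example locally connected. They proved that if the complementary components have locally connected boundaries, then a totally disconnected buried set is zero-dimensional at all but countably many points. The examples show that a positive solution has to use the dynamics. In \S3 we give one, under the hypothesis on boundaries used in \cite{five}.

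\begin{utmA}
Let $f$ be a rational function such that the boundary of every Fatou component is locally connected (e.g.\ $J$ is locally connected). If $\bur(J)$ is punctiform and non-empty, then it is zero-dimensional.
\end{utmA}

The hypothesis holds for all geometrically finite functions with connected Julia set \cite{ty}. It also allows recurrent critical points and rotation domains. Curry and Mayer \cite{cr} conjectured the special case in which $J$ is locally connected and $\bur(J)$ is already known to be totally disconnected.

\begin{utmB}
Let $f$ be as in Theorem A, with $\bur(J)\neq\varnothing$. Then either $\bur(J)$ contains a non-degenerate continuum, or it is homeomorphic to the space of irrationals.
\end{utmB}

\begin{utmC}
Let $f$ be as in Theorem A. If some two Fatou components cannot be joined by an arc missing $\bur(J)$, then $\bur(J)$ contains a non-degenerate continuum.
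\end{utmC}

We have not been able to remove the hypothesis on boundaries, and without it the problem remains open.

The proof studies \emph{threads}, which are the parts of $J$ that cannot be cut by paths of non-buried points. They resemble Schleicher's fibers \cite{sch} and the sets $F(y)$ of \cite{five}. Assuming that $\bur(J)$ is punctiform, we show that a non-degenerate thread is eventually periodic (\S3.1) and that the dynamics near a periodic one is expanding (\S3.2). We can then build a buried continuum, unless the thread is shielded on one side by an infinite nest of closed curves, which we call a collar (\S3.3). Finally, one collar leads to uncountably many threads separating the same two sets, and these cannot all touch Fatou components (\S3.4).

Several ideas are borrowed. Lemma~\ref{poly} is a weak form of Kiwi's extension \cite{kiwi} of Thurston's theorem on wandering triangles. The argument about chains of chords in Lemma~\ref{wander} is as in \cite[Lemma 4.5]{bmov}. Lemma~\ref{shrink} uses Kato's continuum-wise expansiveness \cite{kato}, and Birkhoff's construction of invariant continua as in \cite{pm}. For postcritically finite functions, \S3.3 and \S3.4 are related to the clusters of Dudko, Hlushchanka and Schleicher \cite{dhs} and the Cantor multicurves of Cui, Peng and Tan \cite{cpt}.

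\section{Definitions}

A space is \textbf{punctiform} if it contains no non-degenerate continuum. A \textbf{Peano continuum} is a non-degenerate locally connected continuum, that is, the image of a non-constant path. A \textbf{hole} of a domain $\Omega\subset\sphere$ is a component of $\sphere\setminus\Omega$. We say that $\Omega$ \textbf{separates} two sets if they lie in different holes. Distances are spherical, and $N_\delta(X)$ is the open $\delta$-neighborhood of $X$.

We use the following classical facts (see \cite[Chapter VI]{why} and \cite[\S17]{mil}). Let $K$ be a finite union of Peano continua. Then so are $f(K)$ and $f^{-1}(K)$. The components of $\sphere\setminus K$ form a null-sequence. Each such component $\Omega$ has finitely many holes, and the holes and their boundaries are Peano continua. Points of $\Omega$ near $x\in\partial\Omega$ are joined to $x$ by small paths in $\Omega\cup\{x\}$. If $K$ is connected and has no cut point, then $\Omega$ is a Jordan domain.

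From here to the end of \S3, $f$ is as in Theorem A and $\bur(J)$ is punctiform. Put
$$M=\sphere\setminus\bur(J).$$
This is the union of the closures of the Fatou components. Every non-degenerate continuum meets $M$ in an infinite set.

Passing to an iterate, we assume that all periodic Fatou components are invariant. Such a component $U$ is finitely connected, so it is simply connected or a Herman ring \cite[\S7.5]{bea}. Its closure is a Peano continuum without cut points. If $U$ is a rotation domain, then each component of $\partial U$ is a Jordan curve on which $f$ is conjugate to an irrational rotation. Otherwise $f$ acts on the prime ends of $U$ as a Blaschke product whose Julia set is the circle. We can then label the rays of $U$ by \textbf{angles} $\theta\in\mathbb R/\mathbb Z$ so that $f$ sends the landing point of $\theta$ to the landing point of $m\theta$, where $m\geq2$.

By Sullivan's theorem there is a finite union $K_0$ of closures of Fatou components such that $f(K_0)\subset K_0$, and $K_0$ contains all invariant components and all critical values lying in $M$. The same $K_0$ serves for every iterate of $f$. The sets $K_n=f^{-n}(K_0)$ increase to $M$.

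Let $\cK$ be the family of finite unions of Peano continua contained in $M$. A \textbf{thread} $t$ assigns to each $K\in\cK$ a component $t(K)$ of $\sphere\setminus K$, in such a way that $t(K')\subset t(K)$ whenever $K\subset K'$. The domains $t(K)$ are the \textbf{pieces} of $t$. Distinct threads have disjoint pieces. The \textbf{core} of $t$ is $\bigcap_K t(K)$, and its \textbf{support} is the continuum
$$|t|=\bigcap_{K\in\cK}\overline{t(K)}\subset J.$$
We call $t$ \textbf{non-degenerate} if $|t|$ is not a point. The set of threads is given the topology of an inverse limit of discrete spaces.

The formula $(ft)(K)=f(t(f^{-1}K))$ defines a continuous action of $f$ on threads, with $|ft|=f(|t|)$. The piece $t(f^{-1}K)$ is the \textbf{lift} of $(ft)(K)$. Every piece of $t$ contains a lift.

Two points outside the core of $t$ are equivalent if they lie in one hole of some piece. The equivalence classes are the \textbf{tiles} of $t$. A Peano continuum in $M$ lies in a single tile.

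\section{Main Result}

We will prove the following, from which Theorem A follows at once.

\begin{ut}\label{main}
There is no non-degenerate thread.
\end{ut}

\subsection{Threads do not wander}

\begin{ul}\label{poly}
Let $\sigma(\theta)=m\theta$ on $\mathbb R/\mathbb Z$, with $m\geq 2$. Let $P_0,P_1,\ldots$ be $k$-element sets with pairwise disjoint convex hulls. If $\sigma$ maps each $P_n$ bijectively onto $P_{n+1}$, preserving cyclic order, then $k\leq 2m$.
\end{ul}

\begin{proof}
Each complementary arc $(a,b)$ of $P_n$ has a successor $(\sigma a,\sigma b)$, which is a complementary arc of $P_{n+1}$. A chord is critical if its endpoints have the same image. Let $\mathcal V$ be the set of images of those critical chords which are limits of sides of $P_n$ as $n\to\infty$. Such limits cross neither each other nor any side. A family of disjoint critical chords has at most $m-1$ members, so $|\mathcal V|\leq m-1$.

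Given $\varepsilon>0$, call an arc short if its length is less than $\varepsilon$, and new if it is short but its predecessor is not. The predecessor $(a,b)$ of a new arc has length $j/m+\delta$, where $1\leq j<m$ and $0<\delta<\varepsilon/m$. A critical chord close to $ab$ and not crossing it has an endpoint in $[a,a+\delta]$, so its image is in the closure of the new arc. No point is a vertex of two polygons. Hence by compactness we can fix $\varepsilon$ so small that $P_0$ has no short arc and every new arc contains a point of $\mathcal V$.

The areas of the hulls tend to $0$, so there is a first $N$ such that $P_N$ has at least $k-2$ short arcs. At most $m-1$ of them are new. Thus at least $k-m-1$ new arcs occur before time $N$. If $k>2m$, then two of these contain the same point of $\mathcal V$. One of the two polygons involved then lies in a short arc of the other, and so has $k-1$ short arcs. This contradicts the choice of $N$.
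\end{proof}

\begin{ul}\label{wander}
Every non-degenerate thread is eventually periodic.
\end{ul}

\begin{proof}
Suppose that the threads $t_n=f^nt$ are distinct and non-degenerate. We discard finitely many of them whenever convenient. Since $|t|$ meets $M$, there is an invariant component $U$ whose boundary meets every $|t_n|$.

Any point $v$ lies in the same tile of $t_n$ as $U$, for all but at most two $n$. Indeed, $v$ is in the core of at most one thread. If $v$ and $U$ were in different tiles for two of the threads, then disjoint pieces of these threads would contain Jordan curves separating $v$ from $\overline U$. One curve would separate the other piece from $\overline U$, although the closure of that piece meets $\overline U$.

Hence $t_n$ has a piece in which $K_1$ and all critical values lie in one hole. Filling in the other holes gives a simply connected piece that misses $K_1$ and the critical values. Call such pieces \textbf{discs}. Distinct $t_n$ have disjoint discs. Every disc of $t_n$ contains the lift of a disc of $t_{n+1}$, and this lift is a disc on which $f$ is injective.

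\smallskip
\underline{Case 1}: $f$ is injective on $|t_n|$ for all large $n$.

The set $|t_n|\cap M$ is infinite. So for any $k$, after changing $U$ and discarding terms, we may assume that $|t_0|\cap\partial U$ contains $k$ points whose images remain distinct. Two points of $|t_n|\cap\partial U$ can be joined through any disc of $t_n$. Therefore:
\begin{itemize}
\item[($*$)] if $n\neq n'$, and $x,y\in|t_n|$ and $x',y'\in|t_{n'}|$ are four distinct points of $\partial U$, then the pairs $\{x,y\}$ and $\{x',y'\}$ are not linked as seen from $U$.
\end{itemize}
This is impossible for an irrational rotation, so $U$ has angles.

At most two of the $k$ points are eventually periodic. Otherwise three periodic points would be accessible from $U$ and from two disjoint discs, which would embed $K_{3,3}$ in the sphere.

The other points have disjoint orbits. If not, some $|t_n|$ contains points $x$ and $f^p(x)$ of $\partial U$, where $p\geq1$ and the orbit of $x$ is infinite. Let $\theta_0$ be an angle of $x$ and put $\theta_j=m^{pj}\theta_0$. By $(*)$ the chords $\theta_j\theta_{j+1}$ do not cross. So for each $j$, all the $\theta_i$ with $i>j$ lie in one complementary arc of $\{\theta_0,\ldots,\theta_j\}$. These arcs are nested, and $\theta_j$ is an endpoint of the $j$th. Thus $(\theta_j)$ has at most two accumulation points. An orbit of an expanding circle map with this property is finite, a contradiction.

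Choose angles for $k-2$ points with infinite orbits, and let $P_n$ be the $n$th image of this set of angles. By $(*)$ the $P_n$ have disjoint convex hulls. Join the corresponding points of $|t_n|$ by a star in the lift of a disc of $t_{n+1}$. The cyclic order of $P_n$ is opposite to that of the legs of the star, and $f$ preserves the latter. So Lemma~\ref{poly} gives $k-2\leq 2m$, which is false for large $k$.

\smallskip
\underline{Case 2}: For infinitely many $n$, two points of $|t_{n-1}|$ have the same image $z_n$.

By a \textbf{loop} at $z$ we mean a Jordan curve through $z\in\partial D$ that otherwise lies in a disc $D$. Its inside is the complementary domain missing $U$. Joining the two points through the lift of a disc of $t_n$, and applying $f$, gives a loop at $z_n$. It has a lift that is not closed, so there is a critical value inside it. Hence for one critical value $v$ and infinitely many $n$, arbitrarily small discs of $t_n$ contain loops at $z_n$ around $v$.

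Take four such loops in disjoint discs. They are nested. If the loop of $t_n$ is inside that of $t_{n'}$, then so is its disc, and $|t_n|\cap\overline U=\{z_{n'}\}$. It follows that the two middle loops, at times $n_1<n_2$ say, have the same base point $z$, and that $|t_{n_2}|\cap\overline U=\{z\}$. So $f^{n_2-n_1}(z)=z$.

An inclusion of discs extends continuously to their prime end compactifications. An \textbf{access} of $t_n$ at a point $x\in|t_n|\cap K_1$ is a compatible choice of a prime end at $x$ in every disc of $t_n$. Accesses exist by compactness, and $f$ maps distinct accesses to distinct accesses. At time $n_1$ we obtain two accesses at $z$. At time $n_2-1$ their images are at one point, whereas $t_{n_2-1}$ has accesses at two different preimages of $z$. So $t_{n_2}$ has three accesses at $z$. For $n\geq n_2$ let $a_n,b_n,c_n$ be their images in $t_n$.

Say that an access is \textbf{between} two accesses of $t_n$ at the same point if these separate it from $U$ near that point. The map $f$ is a local homeomorphism along the cycle of $z$, so it preserves this relation. We may assume that $b_n$ is between $a_n$ and $c_n$.

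We claim that for infinitely many $n$, arbitrarily small discs of $t_n$ contain loops with ends $a_n,b_n$ that surround a Fatou component contained in $K_1$. Fix $n$, and a disc $D$ of $t_n$ in which $a_n$ and $b_n$ are different prime ends. There is a point $e\in\partial D$ inside every loop in $D$ with these ends, and $e\in K_j$ for some $j\geq1$. In a small enough disc, the first $j$ images of such a loop are loops. If a loop surrounds no Fatou component contained in $K_1$, then its inside misses $K_1$, and so its inside is mapped into the closure of the inside of its image. As $f^{j-1}(e)\in K_1$, one of the loops at times $n,\ldots,n+j-1$ must surround such a component. This proves the claim. The same holds for $b_n,c_n$.

Write $n\prec n'$ if $a_n,b_n,c_n$ are all between $a_{n'}$ and $b_{n'}$. This relation is transitive, and $n\prec n'$ implies $n+1\prec n'+1$. Two of the loops from the claim surround the same component, so they are nested, and $n\prec n'$ for some $n\neq n'$. Put $p=|n-n'|$. Then any two distinct large integers that are congruent modulo $p$ are comparable under $\prec$. The same argument for $b_n,c_n$ gives large $n\neq n'$, congruent modulo $p$, such that $a_n,b_n,c_n$ are all between $b_{n'}$ and $c_{n'}$. This is incompatible with both $n\prec n'$ and $n'\prec n$.
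\end{proof}

\subsection{Expansion near a fixed thread}

In this subsection and the next, $t$ is a non-degenerate periodic thread. Passing to an iterate, we assume that $ft=t$. Put $V_n=t(K_n)$. Then $V_{n+1}\subset V_n$ and $f(V_{n+1})=V_n$.

\begin{ul}\label{shrink}
There are $r>0$ and $\varepsilon_n\searrow0$ such that every path $\gamma$ in $V_n$ with $\diam f^n(\gamma)\leq r$ has $\diam\gamma\leq\varepsilon_n$.
\end{ul}

\begin{proof}
For each invariant component $U$, let $W_U$ be the component of $\sphere\setminus\overline U$ containing $V_0$. It is a Jordan domain. Let $\Lambda\geq1$ be a Lipschitz constant for $f$. Choose $\rho>0$ so small that each Fatou component in $K_1$, and each $\partial W_U$, has diameter greater than $3\Lambda\rho$. We also require that a round disc of radius $\rho$ centered in $K_0$ contains at most one critical value, and no buried one. Choose $r_0<\rho/3\Lambda$ so that every crosscut of a $W_U$ of diameter at most $2r_0$ cuts off a domain of diameter less than $\rho$. We will show:
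\begin{itemize}
\item[($\dagger$)] for each $\varepsilon>0$ there is $N$ such that a path $\gamma\subset V_N$ with $\diam f^j(\gamma)\leq r_0$ for $0\leq j\leq N$ has $\diam\gamma<\varepsilon$.
\end{itemize}

This suffices. Take $N$ for $\varepsilon=r_0/2$. Take $r$ so small that for $j\leq N$, connected sets whose $j$th image has diameter at most $r$ have diameter at most $r_0$. Let $\gamma\subset V_n$ and $\diam f^n(\gamma)\leq r$. Suppose $\diam f^j(\gamma)>r_0$ for some $j\leq n$, and take the largest such $j$. Then $n-j>N$, and a subpath of $f^j(\gamma)$ of diameter $r_0$ violates $(\dagger)$. So there is no such $j$, and $(\dagger)$ provides $\varepsilon_n$.

Suppose that $(\dagger)$ fails. A Hausdorff limit of counterexamples is a non-degenerate continuum $A\subset J$ with $\diam f^n(A)\leq r_0$ for all $n$. Any two points of $f^n(A)$ are joined by an arc of diameter at most $2r_0$ whose interior lies in $V_1$. Since $A$ meets $M$, we may replace it by an image and assume that it meets $K_0$.

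First, $f$ is injective on $f^n(A)$. Suppose $x\neq y$ in $f^n(A)$ have the same image $z$, and join them by an arc as above. Its image is a closed curve in $V_0\cup\{z\}$, contained in a round disc $E$ of radius $\rho$ centered in $K_0$. If $E$ contains a critical value $v\neq z$, then $v$ is in the closure of a Fatou component in $K_0$. That component misses the curve and leaves $E$, so the curve does not wind around $v$. In every case the lifts of the curve are closed, so $x=y$, a contradiction.

Since $A\cap M$ is infinite, we may now assume that $A$ contains two points on the boundary of one invariant component $U$. Put $W=W_U$. The $n$th images of the two points are joined by a crosscut of $W$ lying in $V_1$. It cuts off a domain $\Pi_n$ of diameter less than $\rho$, which borders an arc $I_n\subset\partial W$. No Fatou component in $K_1$ fits into $\Pi_n$, so $\Pi_n\subset V_1$. Hence $f(\Pi_n)\subset W$ and $f(I_n)\subset\partial W$. Let $\Phi:\mathbb D\to W$ be conformal. By reflection, $h=\Phi^{-1}f\Phi$ is analytic and increasing on the arc that corresponds to the interior of $I_n$. As $\diam f(I_n)\leq\Lambda\rho$, it follows that $f$ maps $I_n$ homeomorphically onto $I_{n+1}$, preserving orientation.

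We claim that the interiors of the $I_n$ cover $\partial W$. This is clear if $U$ is a rotation domain. Otherwise, note that angles of distinct points of $\partial W$ have the same cyclic order as the points. Choose angles $\theta,\theta'$ for two interior points of $I_0$. If the $I_n$ had disjoint interiors, then the arcs from $m^n\theta$ to $m^n\theta'$ would be disjoint. Their lengths would tend to $0$, and yet would eventually be multiplied by $m$ at each step. So the interiors of some $I_a$ and $I_{a+p}$ meet. The union $L$ of the interiors of the arcs $I_{a+jp}$, $j\geq0$, is then connected, and $f^p(L)\subset L$. If $L\neq\partial W$, then $f^p$ is an increasing self-map of the interval $L$. A point of $L$ with infinite orbit then gives a strictly monotone convergent sequence of angles $m^{pj}\theta$, which is impossible. This proves the claim.

Thus $h$ is an analytic covering of the unit circle $\mathbb T$. Its degree is $1$. Otherwise it would be semi-conjugate to an expanding covering, and the semi-conjugacy would collapse each of the arcs $\Phi^{-1}(I_n)$, which cover $\mathbb T$.

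Let $C_0=\{1-\delta<|\zeta|\leq1\}$, with $\delta$ so small that $h^{\pm1}$ are univalent near $\overline{C_0}$ and $\Phi(\overline{C_0}\setminus\mathbb T)\subset V_1$. Let $C_n$ be the component containing $\mathbb T$ of the set of $\zeta$ with $\zeta,h(\zeta),\ldots,h^n(\zeta)\in C_0$. If every $\overline{C_n}$ reaches the circle $|\zeta|=1-\delta$, then $\bigcap\overline{C_n}$ contains a non-degenerate continuum whose orbit stays in $\overline{C_0}\setminus\mathbb T$. If not, then $h(C_n)=C_{n-1}\supset C_n$ for some $n$. In that case $h^{-1}$ maps the union of $C_{n-1}$ and its reflection into itself, preserving the hyperbolic length of $\mathbb T$. By the Schwarz--Pick lemma it is an automorphism, so $C_{n-1}$ is invariant. Either way, $\Phi$ yields a non-degenerate continuum whose orbit misses $K_0$. Such a continuum is buried, a contradiction.
\end{proof}

\subsection{Every periodic thread has a collar}

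A \textbf{collar} of a non-degenerate periodic thread is a tile $T$, together with holes $H_0,H_1,\ldots$ of pieces of the thread and a period $q$ of the thread, such that:
\begin{itemize}
\item $H_n\subset\inter H_{n+1}$ and $T=\bigcup H_n$;
\item the continua $\alpha_n=\partial H_n$ satisfy $f^q(\alpha_{n+1})=\alpha_n$;
\item no path in $M$ joins $\alpha_n$ to $\alpha_{n+1}$.
\end{itemize}

\begin{up}\label{collar}
The thread $t$ has a collar.
\end{up}

The proof occupies the rest of this subsection. Call a piece \textbf{reduced} if its holes lie in distinct tiles, and let $\cT(\Omega)$ be the set of these tiles. A piece is \textbf{good} if it is reduced, misses $K_0$, and contains no critical value outside the core. Every piece contains a good one: shrink it until holes in the same tile have merged, and fill in any unwanted holes. Write $\Omega^+$ for the lift of $\Omega$.

\begin{ucl}\label{tiles}
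If $\Omega$ is good, then $\Omega^+$ is reduced. There is a map $f_*$ on tiles such that, for good $\Omega$, the boundary of the hole of $\Omega^+$ in $T$ is mapped onto the boundary of the hole of $\Omega$ in $f_*T$, and $\cT(\Omega^+)=f_*^{-1}\cT(\Omega)$. Every tile is eventually periodic, and only finitely many are periodic.
\end{ucl}

\begin{proof}
Let $\Omega'\subset\Omega$ be good. Surround the holes of $\Omega'$ by disjoint closed Jordan domains $E$, each containing one hole, with $\partial E\subset\Omega'$ and with no critical value of the core in $E$. Each $E$ contains at most one hole of $\Omega$. So $E\cap\Omega$ is a disc or an annulus without critical values. Its preimage in $\Omega^+$ consists of discs mapped homeomorphically, or of annuli around holes of $\Omega^+$, and removing all these preimages leaves $\Omega^+$ connected. Hence $\Omega'^+=\Omega^+\cap f^{-1}(\Omega')$, and:
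\begin{itemize}
\item[($\ddagger$)] distinct holes of $\Omega^+$ lie in distinct holes of $\Omega'^+$, and each remaining hole of $\Omega'^+$ is mapped homeomorphically onto a hole of $\Omega'$ that contains no hole of $\Omega$.
\end{itemize}
Every piece contains some $\Omega'^+$, so the first two assertions follow.

By $(\ddagger)$, a tile $T\notin\cT(\Omega^+)$ satisfies $f(T)\subset f_*T$ and $f(T)\cap K_0=\varnothing$. Every tile contains a point of $M$. So every orbit of $f_*$ visits the finite set $\cT(\Omega^+)$ infinitely often.
\end{proof}

Passing to another iterate, we assume that all periodic tiles are fixed. Choose a good piece $\Omega$ such that $\cT=\cT(\Omega)$ satisfies $f_*\cT\subset\cT$. Choose a good piece $\Sigma\subset\Omega$ with $\cT(\Sigma)=\cT$, such that each hole of $\Sigma$ contains the hole of $\Omega^+$ in the same tile. Put
$$\Sigma_0=\Sigma,\qquad \Sigma_{n+1}=t(\partial\Sigma\cup\partial\Sigma_n^+),\qquad \cT_n=f_*^{-n}\cT .$$
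For $T\in\cT$, the holes of $\Sigma$ and $\Sigma_n^+$ in $T$ intersect. So by induction $\Sigma_n$ is good and $\cT(\Sigma_n)=\cT_n$. Let $H_n(T)$ be its hole in $T$. The construction and $(\ddagger)$ give:
\begin{itemize}
\item[(i)] $\Sigma_{n+1}\subset\Sigma_n\subset V_n$ and $f(\Sigma_{n+1})\subset\Sigma_n$;
\item[(ii)] if $y\in\partial H_{n+1}(T)\cap\Sigma$, then $f(y)\in\partial H_n(f_*T)$;
\item[(iii)] if $T\in\cT_{n+1}\setminus\cT_n$, then $f^n$ maps $H_{n+1}(T)$ homeomorphically onto $H_1(f_*^nT)\subset\Sigma$.
\end{itemize}
Say that $T\in\cT$ is \textbf{joined at} $n$ if a path in $M$ joins $\partial H_n(T)$ to $\partial H_{n+1}(T)$.

\begin{ucl}\label{joined}
If $t$ has no collar, then $\Sigma$ can be chosen so that every $T\in\cT$ is joined at $0$.
\end{ucl}

\begin{proof}
Suppose a fixed tile $T\in\cT$ is not joined at any $n$, and put $H_n=H_n(T)$. Then $H_n\subset\inter H_{n+1}$, and $f(\partial H_{n+1})=\partial H_n$ by (ii). Let $H\subset T$ be a hole of any piece. Its boundary meets some $K_n$, and hence meets $H_n$. It cannot also meet $\partial H_{n+1}$, so $H\subset H_{n+1}$. Thus $T=\bigcup H_n$, and we have a collar.

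So every fixed tile in $\cT$ is joined at some $n$. If $f_*T$ is joined at $n$, then $T$ is joined at $n+1$. To see this, take $y\in\partial H_{n+2}(T)$. If $y\notin\Sigma_{n+1}$, then $y\in\partial H_{n+1}(T)$. Otherwise, by (ii), a path in $M$ joins $f(y)$ to $\partial H_n(f_*T)$. A lift of this path starting at $y$ leaves $\Sigma_{n+1}$, necessarily through $\partial H_{n+1}(T)$.

Hence for some $j$ every $T\in\cT$ is joined at $j$. Replace $\Sigma$ by the piece whose holes are $H_j(T)$, $T\in\cT$.
\end{proof}

Assume from now on that $t$ has no collar, and choose $\Sigma$ as in Claim~\ref{joined}.

\begin{ucl}\label{descent}
There is a constant $C$ such that, for $n\geq m$ and $T\in\cT_m$, every $y\in\partial H_n(T)$ is joined to $\partial H_m(T)$ by a path in $M$ of diameter at most $C\varepsilon_m$.
\end{ucl}

\begin{proof}
For each $T\in\cT$ fix a path $\beta_T$ in $M$ that runs through all of $\partial H_1(T)$ and ends on $\partial H_0(T)$. Let $T\in\cT_i$ and $y\in\partial H_{i+1}(T)\cap\Sigma_i$. By (i) and (ii), $f^i(y)\in\partial H_1(f_*^iT)$. Follow $\beta_{f_*^iT}$ from that point, lift by $f^i$ starting at $y$, and stop on leaving $\Sigma_i$. This path in $M$, from $y$ to $\partial H_i(T)$, is a step. If $y\notin\Sigma_i$, the step is constant. Starting from $y\in\partial H_n(T)$, successive steps form a path $\Gamma_m$ to $\partial H_m(T)$, which lies in $\Sigma_m$ until it reaches its endpoint.

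Let $\ell(\gamma)$ be the least number of consecutive subpaths of diameter at most $r$ into which $\gamma$ can be cut. Fix $N$ with $\varepsilon_N\leq r/2$. By Lemma~\ref{shrink}, $\ell(\gamma)\leq\frac12\ell(f^N\gamma)+1$ for paths in $V_N$, and by continuity also when the endpoint is on $\partial V_N$. The lifts of subpaths of the $\beta_T$ under $f^0,\ldots,f^N$ have $\ell$ bounded by some $L$. Since $\Gamma_m$ is $\Gamma_{m+N}$ followed by $N$ steps,
$$\ell(f^m\Gamma_m)\leq\tfrac12\,\ell(f^{m+N}\Gamma_{m+N})+1+NL .$$
For $m>n-N$ the left side is at most $NL$. Downward induction gives $\ell(f^m\Gamma_m)\leq C=2+2NL$, and Lemma~\ref{shrink} finishes the proof.
\end{proof}

\begin{ucl}\label{local}
Let $P=\sphere\setminus\Sigma_j$ and $\eta>0$. There is $\varepsilon>0$ such that every member of $\cK$ is contained in some $K\in\cK$ with $t(K)\subset\Sigma_j$ and the following property. If $y$ is on the boundary of a hole of $t(K)$ of diameter at least $\eta$, and $\dist(y,P)<\varepsilon$, then $y$ is joined to $P$ by a path in $M$ of diameter less than $\eta$.
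\end{ucl}

\begin{proof}
We first find $\varepsilon$ that works for all the pieces $\Sigma_n$, $n\geq j$. If there is none, then there are counterexamples $y_k\in\partial H_{n_k}(T_k)$ converging to a point $x\in\partial\Sigma_j\subset M$. By (iii) and Lemma~\ref{shrink}, the holes $H_{m+1}(T)$ with $T\notin\cT_m$ are uniformly small for large $m$. By Claim~\ref{descent}, so are all later holes in the same tiles. Thus only finitely many tiles occur among the $T_k$, and we may assume that $T_k=T$.

If $n_k$ is bounded, then we contradict the local connectedness of the continua $\partial H_n(T)$. So let $n_k\to\infty$. For large $m$, Claim~\ref{descent} joins $y_k$ to a point $y_k^m\in\partial H_m(T)$. Pass to a subsequence along which $y_k^m\to y^m$ for every $m$. Since $\partial H_m(T)$ is locally connected, $y_k^m$ is joined to $y^m$ by a path in $M$ whose diameter tends to $0$ as $k\to\infty$. Going through $y_k$ for a large $k$, we can therefore join $y^m$ to $y^{m+1}$ by a path in $M$ within $2C\varepsilon_m$ of $x$. These paths, followed by $x$, form a path in $M$ from $y^m$ to $x$. So for large $k$ a path in $M$ joins $y_k$ to $x$ within $2C\varepsilon_m$ of $x$. As $m$ is arbitrary, this is a contradiction.

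Now let $K'\in\cK$ and $\tau>0$. The set $K'$ is a finite union of paths, each covered by the increasing closed sets $K_n$. So for large $n$, every point of $K'$ is joined to $K_n$ by a path in $K'$ of diameter less than $\tau$. Put $K=K'\cup\partial\Sigma_n$. Every point of $\partial t(K)$ is joined to $\partial\Sigma_n$ by a path in $M$ of diameter less than $\tau$. Because $\Sigma_n$ is reduced, each hole of $t(K)$ contains exactly one hole of $\Sigma_n$, and its boundary is within $\tau$ of that hole. The claim follows from the first part applied to $\eta/2$, on halving $\varepsilon$ and taking $\tau$ small.
\end{proof}

Fix distinct points $a,b\in|t|$. Call an open set $O$ \textbf{$\rho$-passable} if for every $K\in\cK$ there is a path in $O\cap t(K)$ from $N_\rho(a)$ to $N_\rho(b)$. The whole sphere is $\rho$-passable for every $\rho>0$.

\begin{ucl}\label{push}
Let $O$ be $\rho$-passable, let $P=\sphere\setminus\Sigma_j$, and let $\delta>0$ satisfy $\rho+\delta<\frac13\dist(a,b)$. Then $O'=N_\delta(O)\setminus\overline{N_\varepsilon(P)}$ is $(\rho+\delta)$-passable for some $\varepsilon>0$.
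\end{ucl}

\begin{proof}
Choose $\eta<\delta/40$ so that points of $P$ at distance less than $8\eta$ are joined by a path in $P$ of diameter less than $\delta/10$. Choose $\varepsilon<\eta$ so that Claim~\ref{local} holds with $2\varepsilon$. Suppose $O'$ is not $(\rho+\delta)$-passable, as witnessed by $K$. We may enlarge $K$ as in Claim~\ref{local}. Call a hole of $t(K)$ large if its diameter is at least $\eta$. Choose $\tau<\varepsilon$ so that any two points of $\sphere\setminus t(K)$ at distance less than $\tau$ are joined, within one hole, by a path of diameter less than $\eta$.

Some continuum missing $O'\cap t(K)$ separates $N_{\rho+\delta}(a)$ from $N_{\rho+\delta}(b)$. It contains a closed $\tau$-chain $z_0,z_1,\ldots,z_l=z_0$ whose geodesic polygon is essential in $\sphere\setminus\{a,b\}$. Each $z_i$ lies outside $N_\delta(O)$, or in a hole of $t(K)$, or in $\overline{N_\varepsilon(P)}$. Call $z_i$ far if $\dist(z_i,O)\geq\delta/2$.

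If $z_i$ is neither far nor in a large hole, then it is within $3\eta$ of $P$. This is clear unless it lies in a small hole. In that case the chain leaves the hole, and the first point outside it can only lie in $\overline{N_\varepsilon(P)}$. Move each such $z_i$ to a nearest point of $P$. Now join consecutive points as follows.
\begin{itemize}
\item If one of them is far, use a geodesic. It misses $O$.
\item If both were moved, use a short path in $P$.
\item If both lie in large holes, then they lie in the same hole. Use a short path in it.
\item Otherwise one lies in a large hole and the other was moved. The latter was in no hole, so the former is within $2\varepsilon$ of $P$. From it, follow a shortest geodesic toward $P$ until reaching $P$ or the boundary of the hole. Continue to $P$ along a path in $M$ given by Claim~\ref{local}, and finish within $P$.
\end{itemize}
Each of these paths stays within $\delta/2$ of the corresponding $z_i$. So the resulting closed curve separates $N_\rho(a)$ from $N_\rho(b)$. It misses $O\cap t(K')$, where $K'$ is the union of $K$ and the finitely many paths in $M$ that were used. This contradicts the assumption that $O$ is $\rho$-passable.
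\end{proof}

Start with $O_0=\sphere$ and apply Claim~\ref{push} for $j=0,1,2,\ldots$ to obtain
$$O_{j+1}=N_{\delta_j}(O_j)\setminus\overline{N_{\varepsilon'_j}(\sphere\setminus\Sigma_j)} .$$
Choose the $\delta_j$ so small that $\sum_{i>j}\delta_i<\varepsilon'_j/2$ for each $j$, and so that every $O_j$ is $\rho$-passable for one $\rho<\frac13\dist(a,b)$. Take a path in each $O_j$ from $N_\rho(a)$ to $N_\rho(b)$. A Hausdorff limit of these paths is a non-degenerate continuum contained in every $\Sigma_j$. It misses every $K_j$, so it is buried. This contradiction proves Proposition~\ref{collar}. \hfill$\blacksquare$

\subsection{There are no collars}

A thread \textbf{separates} two connected sets if all of its sufficiently small pieces do. For disjoint Peano continua $\alpha,\alpha'\subset M$, let $\Sep(\alpha,\alpha')$ be the set of threads separating them.

\begin{ul}\label{sep}
\begin{itemize}
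\item[\textnormal{(a)}] $\Sep(\alpha,\alpha')$ is compact and countable, and its members are non-degenerate. It is non-empty if no path in $M$ joins $\alpha$ to $\alpha'$.
\item[\textnormal{(b)}] If $E,E'$ are connected and a thread $u$ separates $f^k(E)$ from $f^k(E')$, then some thread $u'$ with $f^ku'=u$ separates $E$ from $E'$.
\end{itemize}
\end{ul}

\begin{proof}
(a) For $K\supset\alpha\cup\alpha'$ in $\cK$, the components of $\sphere\setminus K$ separating $\alpha$ from $\alpha'$ have diameters bounded below, so there are finitely many. There is at least one if $\alpha$ and $\alpha'$ lie in different components of $K$. The inverse limit of these finite sets is $\Sep(\alpha,\alpha')$. This gives everything except countability.

The support of each member meets the closure of a Fatou component $U$. Suppose that three members meet the same $\overline U$. Choose disjoint pieces of them that miss $\overline U$, and in each piece a Jordan curve separating $\alpha$ from $\alpha'$. The middle curve separates the closures of the other two pieces. But the connected set $\overline U$ meets both closures and misses the curve. So there are at most two members for each $U$.

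(b) A small piece of $u$ contains a Jordan curve separating $f^k(E)$ from $f^k(E')$. Some component of the preimage of this curve separates $E$ from $E'$. So one of the finitely many components of the preimage of the piece separates them too. Take a point of the inverse limit.
\end{proof}

Let $\fc$ be a collar, with tile $T$, holes $H_n$, boundaries $\alpha_n$ and period $q$. For $i<j$ put $\fc[i,j]=\Sep(\alpha_i,\alpha_j)$. This set is non-empty, and it grows with the interval $[i,j]$. The sets $\fc[i,j]$ and $\fc[j,l]$ are disjoint. By Lemma~\ref{sep}(b),
\begin{equation}\label{shift}
f^{nq}\bigl(\fc[i+n,j+n]\bigr)\supset\fc[i,j].
\end{equation}
For a non-degenerate thread $s$, Lemma~\ref{wander} shows that $f^{l!}s$ is the same periodic thread $\pi(s)$ for all large $l$. Put
$$\mathcal R(\fc)=\{\pi(s): s\in\fc[0,j]\text{ for some }j\}.$$
Primes will refer to a second collar $\fc'$. We say that $\fc$ \textbf{covers} $\fc'$ if there is an index $a$ with the following property: for every large $l$ there is $n$ such that
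$$f^{l!}\bigl(\fc[0,n]\bigr)\supset\fc'[a,b]\quad\text{for all }b>a .$$
In that case $\mathcal R(\fc')\subset\mathcal R(\fc)$. Indeed, by \eqref{shift}, any $s\in\fc'[0,j]$ is the image of a thread in some $\fc[0,n]$ under an iterate whose order is a multiple of the period of $\pi(s)$.

\begin{ul}\label{chain}
There is no infinite sequence of collars in which each covers the next.
\end{ul}

\begin{proof}
Let $\fc_1,\fc_2,\ldots$ be such a sequence. Put $a_1=0$. For each $i$ choose $a_{i+1}$ and $n_i$ so that an iterate of $f$ maps $\fc_i[0,n_i]$ over all the sets $\fc_{i+1}[a_{i+1},b]$. Put
$$A_i^0=\fc_i[a_i,a_i+n_i],\qquad A_i^1=\fc_i[a_i+n_i,a_i+2n_i].$$
These two sets are compact and disjoint. By \eqref{shift}, some iterate $g_i^e$ of $f$ maps $A_i^e$ over $A_{i+1}^0\cup A_{i+1}^1$. So for each binary sequence $(e_i)$ there is a thread $s\in A_1^{e_1}$ with $g_i^{e_i}\cdots g_1^{e_1}s\in A_{i+1}^{e_{i+1}}$ for all $i$. Different sequences give different threads. This contradicts Lemma~\ref{sep}(a).
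\end{proof}

Let $w(\fc)$ be the number of invariant Fatou components contained in the tile of $\fc$.

\begin{ul}\label{step}
If $\fc'$ is a collar of a thread in $\mathcal R(\fc)$, then either $\fc$ covers $\fc'$ or $w(\fc')<w(\fc)$.
\end{ul}

\begin{proof}
Write the thread as $s=\pi(s_0)$, where $s_0\in\fc[0,i]$. We first observe the following, for an arbitrary collar $\fc'$.
\begin{itemize}
\item[($\star$)] If $\alpha_j\subset T'$ for some $j\geq i$, and each $H'_b$ misses some piece of $s$, then $\fc$ covers $\fc'$.
\end{itemize}
Choose $a$ with $\alpha_j\subset H'_a$. Let $k=l!$ be large and put $n=j+k/q$, so that $f^ks_0=s$ and $f^k(\alpha_n)=\alpha_j$. Let $u\in\fc'[a,b]$. Take a piece $E$ of $s_0$ that separates $\alpha_0$ from $\alpha_n$ and is so small that $f^k(E)$ misses $H'_b$. Then $u$ separates $f^k(E)$ from $f^k(\alpha_n)$. By Lemma~\ref{sep}(b), $u=f^ku'$ for a thread $u'$ separating $E$ from $\alpha_n$. Such a thread also separates $\alpha_0$ from $\alpha_n$. This proves $(\star)$.

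A collar cannot cover itself, by Lemma~\ref{chain}. So $(\star)$, applied to $\fc$ itself, shows that the piece $s(\alpha_j)$ is contained in $H_j$ for some $j\geq i$.

Now let $\fc'$ be a collar of $s$. The connected set $\sphere\setminus H_j$ lies in one tile of $s$, and it contains $\alpha_{j+1}$. If this tile is $T'$, then $\fc$ covers $\fc'$ by $(\star)$. Otherwise $T'\subset H_j\subset T$. Since $s$ is periodic and $|s|$ meets $M$, the support $|s|$ meets the closure of an invariant component $U$. Then $\overline U\subset T$, because $|s|\subset H_j$. But $U\not\subset T'$, because $T'$ misses $|s|$. Hence $w(\fc')<w(\fc)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose there is a non-degenerate thread. By Lemma~\ref{wander} and Proposition~\ref{collar}, the set $\mathcal C_1$ of all collars is non-empty. Given $\mathcal C_i$, choose $\fc_i\in\mathcal C_i$ with $w(\fc_i)$ least, and let $\mathcal C_{i+1}$ be the set of collars of threads in $\mathcal R(\fc_i)$. It is non-empty by Proposition~\ref{collar}.

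We show by induction that $\mathcal C_{i+1}\subset\mathcal C_i$ and that $\fc_i$ covers $\fc_{i+1}$. The inclusion is trivial for $i=1$. For $i>1$ it holds because $\fc_{i-1}$ covers $\fc_i$, so that $\mathcal R(\fc_i)\subset\mathcal R(\fc_{i-1})$. It gives $w(\fc_{i+1})\geq w(\fc_i)$, and so $\fc_i$ covers $\fc_{i+1}$ by Lemma~\ref{step}. The resulting sequence contradicts Lemma~\ref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $y\in\bur(J)$, and let $t(K)$ be the component of $\sphere\setminus K$ containing $y$. This defines a thread, and $|t|=\{y\}$ by Theorem~\ref{main}. By compactness, $t$ has arbitrarily small pieces. Their boundaries lie in $M$, so they intersect $\bur(J)$ in clopen neighborhoods of $y$.
\end{proof}

\section{Corollaries}

A non-empty buried set is a $G_\delta$-set, and it is nowhere locally compact \cite[\S1]{cr}. If it is punctiform, then it is zero-dimensional by Theorem A. The Alexandroff--Urysohn characterization of the irrationals now gives Corollary B.

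For Corollary C, suppose that $\bur(J)$ is punctiform and that no arc in $M$ joins the Fatou components $U$ and $U'$. Then $\Sep(\overline U,\overline{U'})$ contains a non-degenerate thread by Lemma~\ref{sep}(a), contrary to Theorem~\ref{main}.

\section{Examples}

\begin{ue}
The locally connected continua constructed in \cite{fee} and \cite[\S5]{five} have buried sets that are punctiform and one-dimensional. By Theorem A, no homeomorphism of the sphere carries either of them onto the Julia set of a rational function.
\end{ue}

The proof finds buried continua in two main ways, and both occur.

\begin{ue}
If $J$ is a Sierpi\'nski carpet, then every path in $M$ lies in the closure of one Fatou component. There is a single thread. Its support is $J$, and its tiles are the closures of the Fatou components. It has no collar, and Claim~\ref{push} is the step that pushes a continuum off these tiles.
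\end{ue}

\begin{ue}
If $J$ is one of McMullen's Cantor sets of circles \cite{mcm}, then the threads correspond to the circles. The boundary of the basin of infinity supports a fixed thread with a collar that covers itself. The construction in Lemma~\ref{chain} yields uncountably many circles, and all but countably many of them are buried.
\end{ue}

\begin{thebibliography}{99}

\bibitem{bea} A. F. Beardon, Iteration of Rational Functions, Graduate Texts in Mathematics 132, Springer, New York, 1991.

\bibitem{bmov} A. M. Blokh, D. Mimbs, L. G. Oversteegen and K. I. S. Valkenburg, Laminations in the language of leaves, Trans. Amer. Math. Soc. 365 (2013), 5367--5391.

\bibitem{cpt} G. Cui, W. Peng and L. Tan, Renormalizations and wandering Jordan curves of rational maps, Comm. Math. Phys. 344 (2016), 67--115.

\bibitem{cr} C. P. Curry and J. C. Mayer, Buried points in Julia sets, J. Difference Equ. Appl. 16 (2010), 435--441.

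\bibitem{fee} C. P. Curry, J. C. Mayer and E. D. Tymchatyn, Topology and measure of buried points in Julia sets, Fund. Math. 222 (2013), 1--17.

\bibitem{dev} R. L. Devaney, M. Moreno Rocha and S. Siegmund, Rational maps with generalized Sierpi\'nski gasket Julia sets, Topology Appl. 154 (2007), 11--27.

\bibitem{dhs} D. Dudko, M. Hlushchanka and D. Schleicher, A canonical decomposition of postcritically finite rational maps and their maximal expanding quotients, arXiv:2209.02800.

\bibitem{kato} H. Kato, Continuum-wise expansive homeomorphisms, Canad. J. Math. 45 (1993), 576--598.

\bibitem{kiwi} J. Kiwi, Wandering orbit portraits, Trans. Amer. Math. Soc. 354 (2002), 1473--1485.

\bibitem{five} D. Lipham, J. van Mill, M. Tuncali, E. Tymchatyn and K. Valkenburg, Buried points of plane continua, arXiv:2401.10206.

\bibitem{mcm} C. McMullen, Automorphisms of rational maps, in: Holomorphic Functions and Moduli I, Springer, New York, 1988, 31--60.

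\bibitem{w4} J. van Mill and M. Tuncali, Plane continua and totally disconnected sets of buried points, Proc. Amer. Math. Soc. 140 (2012), 351--356.

\bibitem{mil} J. Milnor, Dynamics in One Complex Variable, 3rd ed., Princeton University Press, 2006.

\bibitem{pm} R. P\'erez-Marco, Fixed points and circle maps, Acta Math. 179 (1997), 243--294.

\bibitem{sch} D. Schleicher, On fibers and local connectivity of compact sets in $\mathbb C$, Stony Brook IMS Preprint 1998/12.

\bibitem{ty} L. Tan and Y. Yin, Local connectivity of the Julia set for geometrically finite rational maps, Sci. China Ser. A 39 (1996), 39--47.

\bibitem{why} G. T. Whyburn, Analytic Topology, AMS Colloquium Publications 28, American Mathematical Society, New York, 1942.

\end{thebibliography}
\end{document}
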